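\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=3cm,right=3cm,top=3cm,bottom=4.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\defterm}[1]{\emph{#1}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{fact}[thm]{Fact}

\newcommand{\ints}{\mathbb{Z}}
\newcommand{\nerve}{\mathbf{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\Dinj}{\Delta_{\mathrm{inj}}}

\title{Homotopy Types of Universal Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
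\begin{abstract}
We give a short proof of the theorem of Campion and Ye that every homotopy type is the classifying space of an abstract elementary class with amalgamation and no maximal models, and with joint embedding in the connected case. Our models are linear orders whose finite subsets are labeled by the simplices of a Kan complex. They form a universal class, and amalgamating them amounts to filling horns.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{classify}, Campion, Cousins and Ye identified the Lascar group of a first-order theory with the fundamental group of its category of models. Their work raised the following question about abstract elementary classes (AECs).

\begin{question}\label{question}
Is every homotopy type the classifying space of an AEC with amalgamation and no maximal models? In the connected case, can one have joint embedding as well?
\end{question}

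Campion and Ye \cite[Theorem 4.6, Corollary 4.7]{CY} showed that the answer is yes. They represent the homotopy type by a poset, and take as models the presheaves on it whose category of elements is contractible. Most of their work goes into showing that these form an AEC. They express contractibility in infinitary logic, using a lifting criterion for iterated barycentric subdivisions, and then apply the accessibility theorem for basic theories \cite[Theorem 5.35]{lpacc}.

In this paper we use a different class, in which there is no contractibility condition to express. Fix a Kan complex $Y$. A model is a nonempty linear order $M$ together with a map to $Y$ from the \emph{full simplex} on $M$. Every nonempty subset of a model is again a model, so the AEC axioms are immediate. Two simplices glued along a nonempty face can be completed to one simplex by filling horns, which gives amalgamation. The finite models are the simplices of $Y$, which gives the homotopy type. This is the whole proof (Theorem \ref{thm:main} and Corollary \ref{cor:main}), and its only input beyond basic facts on CW complexes is Quillen's Theorem A. The conclusion is somewhat stronger than that of \cite{CY}: the class is universal, its signature is relational, and amalgamation is disjoint.

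Theorem 4.6 of \cite{CY} is stated for their particular class of presheaves, over any small category of monomorphisms. To cover that statement too, Section \ref{sec:presheaves} gives it a direct proof, which is not needed for Question \ref{question}. There we keep the arguments of Campion and Ye for the homotopy type and for gluing, and replace the subdivisions and the accessibility theorem by a closing-off argument. Section \ref{sec:examples} lists some examples.

The closest precedent we know for our construction is the computation, also by Campion and Ye \cite[Section 2]{cyclic}, that nonempty cyclic orders have classifying space $\mathbb{CP}^\infty$. We borrow from it the omission of the empty structure and the passage to finite substructures by Theorem A. The pairing of faces in Lemma \ref{lem:ap} is a standard device (compare \cite[Tag 03ZB]{kerodon}), and filling conditions for two overlapping simplices are studied in \cite{CFPS}. Our contribution is to use them to define the models.

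\medskip\noindent\textbf{Conventions.}
As in \cite{CY}, structures, signatures and homotopy types are small relative to a fixed inaccessible cardinal, so that a category of models $\calK$ has a nerve $\nerve\calK$ and a classifying space $|\calK|$. Connected spaces are nonempty, $\#$ denotes cardinality, and $\kappa$ is an infinite cardinal.

\section{Background in semi-simplicial homotopy theory}
We have no need for degeneracies. Let $\Dinj$ be the category of the ordinals $[n]=\{0<\dots<n\}$ and strictly increasing maps. A \defterm{$\Delta$-set} is a presheaf $Y$ on $\Dinj$. Its realization $|Y|$ is a CW complex with one $n$-cell for each element of $Y_n$; see \cite{RS}.

For a linear order $M$, let $\Delta^M$ be the $\Delta$-set whose $n$-simplices are the subsets of $M$ of size $n+1$, where the face map $d_i$ deletes the $i$th element. Thus $\Delta^{[n]}$ is representable. For $n\geq1$ and $i\in[n]$, the \defterm{horn} $\Lambda^n_i\subseteq\Delta^{[n]}$ consists of all simplices except $[n]$ and $[n]\setminus\{i\}$. We call $Y$ \defterm{Kan} if every map $\Lambda^n_i\to Y$ extends to $\Delta^{[n]}$.

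The next two facts are classical. We recall their proofs.

\begin{fact}\label{fact:kan}
Every $\Delta$-set $Y^0$ with at most $\kappa$ simplices lies in a Kan $\Delta$-set $Y$ with at most $\kappa$ simplices such that $|Y^0|\simeq|Y|$.
\end{fact}
\begin{proof}
Form $Y^{m+1}$ by attaching a copy of $\Delta^{[n]}$ along every map $\Lambda^n_i\to Y^m$, for all $n$ and $i$, and let $Y=\bigcup_m Y^m$. Horns are finite, so $Y$ is Kan and has at most $\kappa$ simplices. A simplex deformation retracts onto each of its horns. Hence each $|Y^m|\to|Y^{m+1}|$ is a homotopy equivalence, and so is $|Y^0|\to|Y|$.
\end{proof}

\begin{fact}\label{fact:sd}
The classifying space of the category of simplices $\Dinj\downarrow Y$ is homeomorphic to $|Y|$.
\end{fact}
\begin{proof}
Both spaces are colimit-preserving functors of $Y$. For $Y=\Delta^{[n]}$ the category is the poset of faces of the $n$-simplex, and barycentric subdivision gives a homeomorphism natural in $[n]\in\Dinj$.
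\end{proof}

\begin{fact}[Quillen's Theorem A, {\cite[\S1]{quillen}}]\label{fact:A}
Let $F:\calC\to\calD$ be a functor. If $|F\downarrow d|$ is contractible for every object $d$ of $\calD$, then $|F|:|\calC|\to|\calD|$ is a homotopy equivalence.
\end{fact}

\section{Abstract Elementary Classes and Universal Classes}
Let $\calK$ be an isomorphism-closed class of structures in a finitary, possibly many-sorted signature $\Sigma$. We call its members \defterm{models}, and make it a category using all embeddings. Since the strong substructure relation is then just the substructure relation, Shelah's axioms reduce to the following two.

\begin{Def}\label{def:aec}
The class $\calK$ is an \defterm{AEC} if, for some $\kappa\geq\#\Sigma$:
\begin{itemize}
\item[(U)] every directed union of models is a model;
\item[(LS)] every subset $A$ of a model lies in a submodel of size at most $\#A+\kappa$.
\end{itemize}
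\end{Def}

Such a class is also an AEC in the categorical sense of \cite{beke-rosicky}, which is the one used in \cite{CY}. Indeed, it is a full, hence coherent, subcategory of the category of $\Sigma$-structures and embeddings. It is closed under filtered colimits by (U). It is accessible because, by (LS), each model is the $\kappa^+$-directed union of its submodels of size at most $\kappa$, and these are $\kappa^+$-presentable.

\begin{eg}[Universal classes]\label{eg:universal}
Let $\Sigma$ be relational and one-sorted. A class of nonempty $\Sigma$-structures is \defterm{universal} if a nonempty structure is a model exactly when all its finite nonempty substructures are. Then (U) is clear, and (LS) holds because every nonempty subset of a model is a submodel.
\end{eg}

We say that $\calK$ has \defterm{amalgamation} if every span of embeddings extends to a commutative square. It has \defterm{joint embedding} if it is nonempty and any two models embed in a third. It has \defterm{no maximal models} if every model has a proper extension.

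\begin{lem}\label{lem:jep}
If $\calK$ has amalgamation, then any two models in the same connected component of $\calK$ embed in a third.
\end{lem}
\begin{proof}
The relation ``$M$ and $N$ embed in a common model'' is symmetric, and holds whenever there is an embedding $M\to N$. It is transitive by amalgamation.
\end{proof}

\section{The construction}
Fix a Kan $\Delta$-set $Y$ with at most $\kappa$ simplices.

\begin{Def}
A \defterm{$Y$-order} is a nonempty linear order $M$ together with a map of $\Delta$-sets $f:\Delta^M\to Y$. We call $f(S)$ the \defterm{label} of the finite nonempty set $S\subseteq M$. Let $\calK(Y)$ be the category of $Y$-orders and strictly increasing maps preserving labels.
\end{Def}

We view a $Y$-order as a structure with the relation $<$ and, for each $y\in Y_n$, an $(n+1)$-ary relation $R_y$. This relation holds of $(a_0,\dots,a_n)$ when $a_0<\dots<a_n$ and $f(\{a_0,\dots,a_n\})=y$. The morphisms of $\calK(Y)$ are then exactly the embeddings.

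\begin{lem}[Disjoint amalgamation]\label{lem:ap}
Let $M_1,M_2$ be $Y$-orders whose intersection is a common submodel $M_0$. Then $M=M_1\cup M_2$ can be made a $Y$-order extending both.
\end{lem}
\begin{proof}
Each element outside $M_0$ determines a cut of $M_0$. Order $M$ by placing each such element in its cut, with those of $M_1$ before those of $M_2$ within a cut. This extends both orders.

Call a simplex of $\Delta^M$ \emph{old} if it lies in $M_1$ or in $M_2$. The old simplices already have labels. Choose $v\in M_0$. Since $v$ lies in both $M_1$ and $M_2$, a simplex $S$ is old if and only if $S\cup\{v\}$ is old. Let $B_n\subseteq\Delta^M$ consist of the old simplices and all simplices $T$ with $\#(T\setminus\{v\})\leq n$. These are sub-$\Delta$-sets with union $\Delta^M$, and the labeling $f$ is given on $B_0$.

Suppose that $f$ is defined on $B_{n-1}$. The simplices of $B_n\setminus B_{n-1}$ fall into disjoint pairs $S$, $S\cup\{v\}$, where $S$ is not old, $v\notin S$ and $\#S=n$. Every other face of $S\cup\{v\}$ omits an element of $S$, and so lies in $B_{n-1}$. These other faces form a horn in $\Delta^{S\cup\{v\}}\cong\Delta^{[n]}$, and a filler in $Y$ supplies the labels of $S$ and $S\cup\{v\}$. Choosing a filler for each pair extends $f$ to $B_n$.
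\end{proof}

\begin{thm}\label{thm:main}
$\calK(Y)$ is a universal class, and hence an AEC. It has amalgamation and no maximal models, and $|\calK(Y)|\simeq|Y|$. If $|Y|$ is connected, then $\calK(Y)$ has joint embedding.
\end{thm}
\begin{proof}
Being a $Y$-order is a condition on finite nonempty subsets, so Example \ref{eg:universal} applies. Amalgamation follows from Lemma \ref{lem:ap} after renaming elements. Given a model $M$ and $v\in M$, fill the horn $\Lambda^1_0$ at the label of $\{v\}$. This gives a model $\{v<w\}$ extending $\{v\}$, and we may take $w\notin M$. By Lemma \ref{lem:ap}, $M\cup\{w\}$ is a proper extension of $M$.

The full subcategory of $\calK(Y)$ on the models with underlying order some $[n]$ is $\Dinj\downarrow Y$. The slice of its inclusion over a model $M$ is the poset of finite nonempty subsets of $M$, which is directed and hence contractible. By Facts \ref{fact:A} and \ref{fact:sd},
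\[|\calK(Y)|\simeq|\Dinj\downarrow Y|\cong|Y|.\]
The last assertion now follows from Lemma \ref{lem:jep}.
\end{proof}

\begin{cor}\label{cor:main}
Every small homotopy type $X$ is the classifying space of an AEC with amalgamation and no maximal models, which has joint embedding if $X$ is connected.
\end{cor}
\begin{proof}
Every CW complex is homotopy equivalent to a simplicial complex \cite[Theorem 2C.5]{hatcher}. Ordering the vertices turns this complex into a $\Delta$-set. Apply Fact \ref{fact:kan} and Theorem \ref{thm:main}.
\end{proof}

\begin{rmk}\label{rmk:axioms}
As in \cite{CY}, the class is axiomatized by a \defterm{basic} theory of $L_{\kappa^+,\omega}$, that is, by universally closed implications between positive-existential formulae. The axioms say that $<$ is a nonempty linear order and that, for distinct $y,y'\in Y_n$,
\begin{gather*}
x_0<\dots<x_n\ \leftrightarrow\ \bigvee_{z\in Y_n}R_z(\vec x),
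\qquad R_y(\vec x)\wedge R_{y'}(\vec x)\to\bot,
\end{gather*}
and that $R_y(\vec x)\to R_{d_iy}(x_0,\dots,\widehat{x_i},\dots,x_n)$ for all $y\in Y_n$ with $n\geq1$ and all $i$. If $X$ is the classifying space of a poset $P$, we may start from the order complex of $P$. Then $\kappa=\max(\aleph_0,\#P)$ suffices, which is the bound of \cite{CY}.
\end{rmk}

\section{Contractible presheaves}\label{sec:presheaves}
We now turn to the class used by Campion and Ye. Let $\calC$ be a small category of monomorphisms, and let $\kappa=\max(\aleph_0,\#\calC)$, where $\#\calC$ counts morphisms. A presheaf on $\calC$ is a structure with a sort for each object and a unary function $\sigma^*$ for each morphism $\sigma$. Let $\calA(\calC)$ be the class of presheaves $X$ such that:\footnote{These are the conditions in the introduction and Lemma 4.5 of \cite{CY}. The sentences $\mathrm{Inj}_\sigma$ displayed in the arXiv version say instead that each $\sigma^*$ is injective. We read this as a misprint for (a), since the proof there uses (a).}
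\begin{itemize}
\item[(a)] every map from a representable presheaf to $X$ is injective;
\item[(b)] the CW complex $E(X)=|\calC\downarrow X|$ is contractible.
\end{itemize}

\begin{thm}[{\cite[Theorem 4.6]{CY}}]\label{thm:presheaves}
$\calA(\calC)$ is an AEC with amalgamation, and the Yoneda embedding induces a homotopy equivalence $|\calC|\to|\calA(\calC)|$. If no component of $\calC$ is a groupoid, then $\calA(\calC)$ has no maximal models.
\end{thm}
\begin{proof}
An $n$-simplex of $\nerve(\calC\downarrow X)$ is a chain $c_0\to\dots\to c_n$ together with an element of $X(c_n)$. So $E$ takes subpresheaves to subcomplexes, preserving unions and intersections, and $E(X)$ has at most $\#X+\kappa$ cells. Condition (a) concerns one element of $X$ at a time, so it passes to subpresheaves and unions. For (b) we use the following consequence of compactness and Whitehead's theorem.
\begin{itemize}
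\item[$(*)$] A nonempty CW complex is contractible if and only if each nonempty finite subcomplex is null-homotopic inside some larger finite subcomplex.
\end{itemize}

Axiom (U) is immediate from $(*)$. For (LS), let $A$ be a subset of a model $X$, and put $\mu=\#A+\kappa$. Choose a nonempty subpresheaf $X_0\supseteq A$ of size at most $\mu$. Given $X_m$ of size at most $\mu$, the complex $E(X_m)$ has at most $\mu$ finite subcomplexes, and each nonempty one contracts in a finite subcomplex of $E(X)$. Hence they all contract in $E(X_{m+1})$ for some subpresheaf $X_{m+1}\supseteq X_m$ of size at most $\mu$. By $(*)$, $\bigcup_mX_m$ is a model.

If two models $X_1,X_2$ intersect in a common submodel, then $E(X_1\cup X_2)$ is a union of two contractible complexes with contractible intersection. So $X_1\cup X_2$ is a model, which gives disjoint amalgamation.

Write $h$ for the Yoneda embedding. Each $h(c)$ satisfies (a) because the morphisms of $\calC$ are monomorphisms, and (b) because $\calC\downarrow c$ has a terminal object. By (a), $h$ is a fully faithful functor into $\calA(\calC)$ whose slice over $X$ is all of $\calC\downarrow X$. By (b), Fact \ref{fact:A} applies.

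Finally, suppose that no component of $\calC$ is a groupoid, and let $X$ be a model. It receives an embedding from some $h(c)$. Choose a noninvertible $a\to b$ in the component of $c$. By Lemma \ref{lem:jep}, $X$ and $h(b)$ embed in a model $Z$. The image of $h(a)$ is a proper submodel of $Z$, so gluing two copies of $Z$ along it gives a proper extension of $X$.
\end{proof}

\begin{rmk}
Although the proof does not need it, $(*)$ also yields a basic $L_{\kappa^+,\omega}$-axiomatization of $\calA(\calC)$ without subdivisions. Let $K$ be a nonempty finite simplicial set and let $u:K\to\nerve\calC$. As in \cite{CY}, lifts of $u$ to $\nerve(\calC\downarrow X)$ are the tuples $(x_k)$, indexed by the vertices of $K$, that satisfy the conjunction $\varphi_u$ of the equations $x_k=u(e)^*x_l$ for the edges $e:k\to l$. For each such $u$ take the axiom
\[\forall\vec x\,\Big(\varphi_u(\vec x)\to\bigvee_{j,w}\exists\vec y\,\big(\varphi_w(\vec y)\wedge\textstyle\bigwedge_k y_{j(k)}=x_k\big)\Big).\]
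Here $j:K\to L$ runs over the maps to finite simplicial sets with $|j|$ null-homotopic, up to isomorphism, and $w:L\to\nerve\calC$ over the maps with $wj=u$. There are at most $\kappa$ disjuncts. Together with the statement that some sort is nonempty, these axioms express (b), by $(*)$. It remains to add the presheaf equations and, for (a), the sentences $\forall x\,(\sigma^*x=\tau^*x\to\bot)$ for distinct parallel morphisms $\sigma,\tau$.
\end{rmk}

\section{Examples}\label{sec:examples}
Forgetting the degeneracies of a Kan simplicial set gives a Kan $\Delta$-set of the same homotopy type \cite[Proposition 2.1]{RS}. So Theorem \ref{thm:main} applies directly to the familiar Kan complexes.

\begin{eg}[Singular simplices]
Let $Y$ be the singular complex of a CW complex $X$. A model is a nonempty linear order $M$ with a continuous map $|\Delta^M|\to X$. These form an AEC with classifying space homotopy equivalent to $X$.
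\end{eg}

\begin{eg}[Cocycles]
Let $G$ be an abelian group and let $n\geq1$. The $G$-valued $n$-cocycles on the standard simplices form a Kan complex of type $K(G,n)$ \cite[\S23]{may}. A model is a nonempty linear order with a $G$-valued function $c$ on its increasing $(n+1)$-tuples such that
\[\sum_{i=0}^{n+1}(-1)^i\,c(a_0,\dots,\widehat{a_i},\dots,a_{n+1})=0\qquad\text{whenever }a_0<\dots<a_{n+1}.\]
Taking $(G,n)=(\ints,1)$, $(\ints/2,1)$ and $(\ints,2)$ gives $S^1$, $\mathbb{RP}^\infty$ and $\mathbb{CP}^\infty$. For $(\ints/2,2)$, the models are the nonempty ordered $3$-uniform hypergraphs in which any four vertices span an even number of edges, that is, the ordered two-graphs. Their classifying space is a $K(\ints/2,2)$.
\end{eg}

\begin{thebibliography}{99}

\bibitem{lpacc}
J.~Ad\'amek and J.~Rosick\'y.
\newblock {\em Locally presentable and accessible categories}.
\newblock Cambridge University Press, 1994.

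\bibitem{beke-rosicky}
T.~Beke and J.~Rosick\'y.
\newblock Abstract elementary classes and accessible categories.
\newblock {\em Ann. Pure Appl. Logic}, 163(12):2008--2017, 2012.

\bibitem{classify}
T.~Campion, G.~Cousins, and J.~Ye.
\newblock Classifying spaces and the Lascar group.
\newblock {\em J. Symb. Log.}, 86(4):1396--1431, 2021.

\bibitem{CY}
T.~Campion and J.~Ye.
\newblock Homotopy types of abstract elementary classes.
\newblock {\em J. Pure Appl. Algebra}, 225(5):106461, 2021.
\newblock Numbering follows arXiv:1909.07965.

\bibitem{cyclic}
T.~Campion and J.~Ye.
\newblock Non-trivial higher homotopy of first-order theories.
\newblock arXiv:2306.12011, 2023.

\bibitem{CFPS}
C.~Constantin, T.~Fritz, P.~Perrone, and B.~Shapiro.
\newblock Weak cartesian properties of simplicial sets.
\newblock arXiv:2105.04775, 2021.

\bibitem{hatcher}
A.~Hatcher.
\newblock {\em Algebraic topology}.
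\newblock Cambridge University Press, 2002.

\bibitem{kerodon}
J.~Lurie.
\newblock {\em Kerodon}.
\newblock \url{https://kerodon.net}.

\bibitem{may}
J.~P. May.
\newblock {\em Simplicial objects in algebraic topology}.
\newblock Van Nostrand, 1967.

\bibitem{quillen}
D.~Quillen.
\newblock Higher algebraic $K$-theory: I.
\newblock In {\em Higher $K$-theories}, pages 85--147. Springer, 1973.

\bibitem{RS}
C.~P. Rourke and B.~J. Sanderson.
\newblock $\Delta$-sets I: Homotopy theory.
\newblock {\em Quart. J. Math. Oxford}, 22:321--338, 1971.

\end{thebibliography}
\end{document}
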